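# Stability of the weighted Wulff inequality in convex cones, with optimal dependence on the dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a quadratic remainder term to the weighted anisotropic isoperimetric inequality of Cabré, Ros-Oton and Serra, under exactly their hypotheses. Its coefficient is $c/D^2$, where $D=n+\alpha$ and $c$ is an absolute constant, independent of the cone, the weight and the gauge. Both the exponent and the order $D^{-2}$ are optimal. The result is new even without cone and weight. In that case it gives the quantitative Wulff inequality for all sets of finite perimeter, with the constant of order $n^{-2}$ conjectured by Harutyunyan.

## 1. Introduction

Let $\Sigma\subset\mathbb R^n$ be an open convex cone with vertex $0$. Let $H$ be a gauge, that is, a nonnegative, convex, positively 1-homogeneous function. Let $W=\{x: x\cdot\nu<H(\nu)\ \forall\nu\in S^{n-1}\}$, and assume $K:=W\cap\Sigma\ne\emptyset$. Let $w$ be continuous in $\overline\Sigma$, positive in $\Sigma$ and homogeneous of degree $\alpha\ge0$, with $w^{1/\alpha}$ concave if $\alpha>0$. Put $D=n+\alpha$ and $w(E)=\int_Ew$. For measurable $E\subset\Sigma$ set
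$$P_{w,H}(E;\Sigma)=\sup\Big\{\int_E\operatorname{div}(wZ):\ Z\in \mathrm{Lip}_c(\Sigma;\mathbb R^n),\ Z(x)\in\overline W\Big\}.$$
For regular $E$ this is $\int_{\partial E\cap\Sigma}H(\nu)w$. These fields are also admissible in the definition used in [CRS], so our lower bounds apply to that perimeter too.

By scaling, assume $w(E)=w(K)$. Since $P_{w,H}(K;\Sigma)=Dw(K)$, the main theorem of [CRS] says that
$$\delta(E):=\frac{P_{w,H}(E;\Sigma)}{D\,w(K)}-1\ \ge\ 0 .$$

### Previous results

**Cones and weights.** For the Euclidean gauge, sharp quadratic stability was proved by Figalli and Indrei [FI] when $w\equiv1$, and by Cinti, Glaudo, Pratelli, Ros-Oton and Serra [CGPRS] for general $w$. Their constants depend on $\Sigma$ and $w$. For other gauges, the minimizers were identified by Dipierro, Poggesi and Valdinoci [DPV] without weight, and by Manini [Ma] under smoothness and strict convexity assumptions. We know of no stability estimate for the general weighted anisotropic inequality.

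**Dependence on the dimension.** For $\Sigma=\mathbb R^n$ and $w\equiv1$, Figalli, Maggi and Pratelli [FMP] proved $\delta\ge c(n)A^2$, where $A$ is the Fraenkel asymmetry and $1/c(n)$ is polynomial in $n$. The constant was then improved as follows (see [Bö, §2]).

- Segal [Se] obtained the order $n^{-7}$.
- For convex $E$, Harutyunyan [Ha] obtained $n^{-6}$. He conjectured that the optimal order is $n^{-2}$.
- For convex $E$, an estimate of Kolesnikov and Milman [KM], combined with the recent solution of the KLS conjecture [BKL], gives $n^{-5}$.

### New results

Define
$$A_w(E)=\min_{a\in\mathbb R^n}\frac1{w(K)}\int_{\mathbb R^n}\big|(w1_E)(x+a)-(w1_K)(x)\big|\,dx .$$
For $w\equiv1$ this is the Fraenkel asymmetry. In general it controls both $w(E\setminus(K+a))/w(K)$ and the change of the weight under the translation.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all $n,\Sigma,H,w$ as above and every measurable $E\subset\Sigma$ with $w(E)=w(K)$,*
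$$P_{w,H}(E;\Sigma)\ \ge\ P_{w,H}(K;\Sigma)\Big(1+\frac{c}{D^2}\,A_w(E)^2\Big).$$

The core is the unweighted case. For a convex body $K$ with support function $h_K$, write $P_K(E)=\int_{\partial^*E}h_K(\nu)$.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every convex body $K\subset\mathbb R^n$ and every set $E$ of finite perimeter with $|E|=|K|=1$,*
$$P_K(E)\ \ge\ n\Big(1+\frac c{n^2}\min_a|E\triangle(K+a)|^2\Big).$$

We also extend the theorem of [CGPRS] from the Euclidean norm to every positive gauge. Here only translations preserving $\Sigma$ are allowed. As noted in [CGPRS], the constant then cannot depend on $n$ and $\alpha$ alone.

**Theorem 3.** *Suppose $H>0$ on $S^{n-1}$, and let $\Sigma_0=\overline\Sigma\cap(-\overline\Sigma)$. Then, for $E$ as in Theorem 1,*
$$\min_{a\in\Sigma_0}w\big(E\triangle(K+a)\big)\le C(\Sigma,H,w)\sqrt{\delta(E)} .$$
*In particular the minimizers are, up to null sets, exactly the sets $K+a$ with $a\in\Sigma_0$.*

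**Optimality.** Let $n\ge3$, $\Sigma=\{x_n>0\}$, $w=x_n^\alpha$ and $H=\|\cdot\|_1$, so that $K=(-1,1)^{n-1}\times(0,1)$. Let $k=\lfloor (n-1)/2\rfloor$. Obtain $E$ from $K$ by multiplying the first $k$ coordinates by $e^t$ and the next $k$ by $e^{-t}$. Then
$$\delta(E)=\frac{2k}{D}(\cosh t-1),\qquad A_w(E)=2(1-e^{-kt}),\qquad \lim_{t\downarrow0}\frac{\delta(E)}{A_w(E)^2}=\frac1{4kD}\le\frac1{nD}.$$
So the exponent $2$ is optimal. The order $D^{-2}$ is optimal whenever $\alpha=O(n)$, and in particular in Theorem 2. For $\alpha\gg n$ we do not decide between $D^{-2}$ and $(nD)^{-1}$.

### Method

For convex $E$, Theorem 2 follows quickly from the recently proved centered logarithmic Brunn–Minkowski inequality. The difficulty is to reach arbitrary sets without losing any factor of $n$.

In the spirit of the selection principle of [CL], we first replace $E$ by a subset with mean curvature bounded above. As in Almgren's work [Alm], we then study its convex hull. The main new step, Proposition 9, shows that taking the hull adds very little volume. This gives a non-quantitative statement for deficits below $c/n^2$. Passing to Cartesian powers turns it into the sharp inequality.

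Finally, we remove the weight by a lifting. It extends to all real $\alpha$ a construction of E. Milman for integer $\alpha$ [CRS, Remark 6.1].

## 2. Tools

We use standard facts about sets of finite perimeter and convex bodies, including the Brunn–Minkowski inequality and the Wulff inequality $P_K(E)\ge n|K|^{1/n}|E|^{1-1/n}$. The perimeter $P_K$ does not change when $K$ is translated. We write $S_L$ for the surface area measure of a convex body $L$, so that $P_K(L)=\int h_K\,dS_L$.

**Theorem A** (OpenAI [OAI] for symmetric bodies; Liu, Sun and Xiong [LSX]). *If the convex bodies $K,L$ have centroid $0$, then $Q=\{x: x\cdot v\le\sqrt{h_K(v)h_L(v)}\ \forall v\in S^{n-1}\}$ satisfies $|Q|^2\ge|K||L|$.*

Since both sources are recent preprints, the Appendix gives a proof.

**Theorem B** (theorem on sums [CIL, Theorem 3.2], for zero functions). *Let $G_1,\dots,G_k\subset\mathbb R^n$ be compact. Suppose $\phi\in C^2$ has a local maximum on $\prod G_i$ at $\hat x$, and let $A=D^2\phi(\hat x)$ and $\eta>0$. Then there are symmetric matrices $X_i$ with $\operatorname{diag}(X_1,\dots,X_k)\ge A-\eta A^2$, such that each $(\nabla_{x_i}\phi(\hat x),X_i)$ is a limit of pairs $(\nabla\varphi(x),D^2\varphi(x))$, where $\varphi\in C^2$ has a local maximum on $G_i$ at $x$.*

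**Convention for §§3–5.** We take $n\ge2$, and $K$ is a smooth convex body with positive curvature, volume $1$ and centroid $0$. We write $h=h_K$ and $P=P_K$.

## 3. Sets with mean curvature bounded above

Put $\mathcal M\varphi=\operatorname{div}(\nabla h(\nabla\varphi))=\operatorname{tr}(D^2h(\nabla\varphi)D^2\varphi)$. Let $\mathcal C_\lambda$ be the class of nonempty compact sets $G$ with the following property: if $\varphi\in C^2$ has a local maximum on $G$ at $x$ and $\nabla\varphi(x)\neq0$, then $\mathcal M\varphi(x)\le\lambda$.

Write $\mathcal C=\mathcal C_{n-1}$. Then $K\in\mathcal C$, and $G\in\mathcal C_\lambda$ implies $rG\in\mathcal C_{\lambda/r}$.

Call $G$ *thick* if, for some $c_G>0$, we have $|G\cap B_r(x)|\ge c_Gr^n$ for all $x\in G$ and $r<1$. Call $G$ *admissible* if it is thick, $G\in\mathcal C$, and $P(G)\le n|G|$. By the Wulff inequality, admissible sets have $|G|\ge1$.

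**Lemma 4.** *Let $0<\Lambda<1$, and let $E$ be bounded with $|E|=1$ and $P(E)\le n+\Lambda/10$. Then there are $r\ge1$ and a set $F_0$, contained in $E$ up to a null set, such that $|F_0|\ge9/10$, the set $F=rF_0$ is admissible, and $|F|\le e^{3\Lambda}$.*

*Proof.* Let $\beta=(n-1+\Lambda)/n$, and minimize $P(G)/|G|^\beta$ over $G\subset E$. This ratio is at least $n|G|^{-\Lambda/n}$. Hence a minimizer $F_0$ exists by compactness, and comparison with $E$ gives $|F_0|\ge e^{-1/10}$. With $\lambda=\beta P(F_0)/|F_0|$, minimality gives
$$P(F_0)-P(F_0\setminus U)\le\lambda|U|+o(|U|)\qquad (U\subset F_0,\ |U|\to0).\tag{1}$$

Take $U=F_0\cap B_\rho(x)$ and $v(\rho)=|U|$. For a.e. $\rho$ we have $P(U)+P(F_0\setminus U)\le P(F_0)+C_Kv'(\rho)$. So (1) gives $nv^{1-1/n}\le C_Kv'+2\lambda v$ for a.e. small $\rho$, uniformly in $x$. Integrating gives a uniform lower density bound on the support of $1_{F_0}dx$. We replace $F_0$ by this support. It is compact and thick, and by the density theorem it differs from $F_0$ by a null set.

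Next, $F_0\in\mathcal C_\lambda$. If not, some $\varphi$ has a strict local maximum $0$ on $F_0$ at $x$, with $\nabla\varphi\ne0$ and $\mathcal M\varphi\ge\lambda'>\lambda$ on a small ball $B$ around $x$. The sets $U_t=F_0\cap B\cap\{\varphi>-t\}$ have positive measure and shrink to $x$ as $t\downarrow0$. Since $\nabla h(\nabla\varphi)\in K$, the divergence theorem gives, for a.e. small $t$,
$$P(F_0)-P(F_0\setminus U_t)\ge\int_{U_t}\mathcal M\varphi\ge\lambda'|U_t|.$$
This contradicts (1).

Set $r=\lambda/(n-1)$. Then $F\in\mathcal C$ and $P(F)/|F|=(n-1)/\beta\le n$, so $F$ is admissible. Since $|F|\ge1\ge|F_0|$, we have $r\ge1$. Finally,
$$|F|^{1/n}=\frac{\beta}{n-1}\,\frac{P(F_0)}{|F_0|^{\beta}}\,|F_0|^{\Lambda/n}\le\Big(1+\frac\Lambda{n-1}\Big)\Big(1+\frac{\Lambda}{10n}\Big)\le e^{3\Lambda/n}.\qquad\square$$

The next lemma is a version of the convex envelope principle of [ALL].

**Lemma 5.** *The class $\mathcal C$ is closed under Minkowski convex combinations and under convex hulls.*

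*Proof.* Let $G_i\in\mathcal C$, $\theta_i>0$ and $\sum\theta_i=1$. Suppose $\varphi$ has a local maximum on $\sum\theta_iG_i$ at $x=\sum\theta_i\hat x_i$, with $p=\nabla\varphi(x)\ne0$. Apply Theorem B to $\phi=\varphi(\sum\theta_ix_i)$. As $D^2h$ is $(-1)$-homogeneous, we get $\operatorname{tr}(D^2h(p)X_i)\le\theta_i(n-1)$. Testing the matrix inequality on vectors $(v,\dots,v)$ gives $\sum X_i\ge D^2\varphi(x)-O(\eta)$. Since $D^2h\ge0$, it follows that $\mathcal M\varphi(x)\le n-1$.

For the second claim, each point of $\operatorname{conv}G$ lies in some set $\sum\theta_iG\subset\operatorname{conv}G$. $\square$

**Lemma 6.** *Let $u\ge0$ be Lipschitz on $\mathbb R^n$, with compact sublevel sets $U_t=\{u\le t\}$. Suppose that:*

- *$U_0$ is thick and has finite perimeter;*
- *outside $U_0$, the function $u$ is locally semiconcave and $|\nabla u|\ge c_1>0$ a.e.;*
- *$U_t\in\mathcal C_{\lambda(t)}$ for $0<t<T$, where $\lambda\geq0$ is bounded and continuous.*

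*Then $P(U_t)\le P(U_0)+\int_{U_t\setminus U_0}\lambda(u)$ for $0<t<T$.*

*Proof.* At a point where $u$ has a second order expansion, use that expansion minus a small quadratic as a test function. By Alexandrov's theorem this gives $\mathcal Mu\le\lambda(u)$ a.e. in $\Omega=\{0<u<T\}$.

Let $\Psi$ be smooth and convex with $\Psi=h$ on $\{|p|\ge c_1/2\}$, and let $u_j$ be mollifications of $u$. The functions $\operatorname{div}\nabla\Psi(\nabla u_j)$ are locally uniformly bounded above in $\Omega$, and they converge a.e. to $\mathcal Mu$. By Fatou's lemma, the $K$-valued field $Z=\nabla h(\nabla u)$ satisfies
$$\operatorname{div}Z\le\lambda(u)\quad\text{in distributions on }\Omega.\tag{2}$$

Let $f_j$ be mollifications of $1_{U_0}$. By thickness, $f_j\ge2b$ on $U_0$ for some $b>0$ independent of $j$. Put $\psi_j=\min(f_j/b,1)$ and $\chi_j=(f_j-b)_+/(1-b)$. Both tend to $1_{U_0}$ in $L^1$, and
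$$b\int h(-\nabla\psi_j)+(1-b)\int h(-\nabla\chi_j)=\int h(-\nabla f_j)\le P(U_0).$$
Lower semicontinuity, applied to $\chi_j$, gives $\limsup\int h(-\nabla\psi_j)\le P(U_0)$. Also $\psi_j=1$ near $U_0$.

Let $\zeta$ equal $1$ on $[0,t]$, vanish beyond $t+\eta<T$, and be affine in between. For large $j$, test (2) with $\zeta(u)-\psi_j\ge0$. Letting $j\to\infty$ and using the coarea formula,
$$\frac1\eta\int_t^{t+\eta}P(U_s)\,ds\le P(U_0)+\int_{U_{t+\eta}\setminus U_0}\lambda(u).$$
Let $\eta\downarrow0$ and use lower semicontinuity. $\square$

**Lemma 7.** *Let $G$ be admissible and $L=\operatorname{conv}G$.*

*(a) For $0\le\theta\le1$, the set $\theta G+(1-\theta)K$ is admissible and has volume at most $|G|$.*

*(b) $P(L)\le(n-1)|L|+|G|$. In particular $P(L)\le n|L|$.*

*Proof.* Write $\|\cdot\|_B$ for the Minkowski functional of $B$. Both functions $u$ below are minima of families that are uniformly Lipschitz. On compact sets disjoint from $G$ these families are uniformly $C^{1,1}$, and their gradients are bounded away from $0$. So the regularity assumptions of Lemma 6 hold.

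(a) Let $u(x)=\min_{q\in G}\|x-q\|_K$. Its sublevel sets $G+sK$ are thick, and they lie in $\mathcal C_{(n-1)/(1+s)}$ by Lemma 5. Put $p(s)=P(G+sK)$. Since $h(\nabla u)=1$ a.e. outside $G$, we have $|G+sK|=|G|+\int_0^sp$. Lemma 6, applied to $u$ and then to $(u-s_0)_+$, gives
$$p(s)\le p(s_0)+\int_{s_0}^s\frac{n-1}{1+r}\,p(r)\,dr\qquad(0\le s_0\le s).$$
By Gronwall's lemma, $\bar p(s)=p(s)/(1+s)^{n-1}$ is nonincreasing. Also $\bar p(0)\le n|G|$. The number $n|G+sK|/(1+s)^n$ is a weighted average of $n|G|$ and the values $\bar p(r)$ for $r\le s$. So it lies between $\bar p(s)$ and $n|G|$. This is (a) with $\theta=1/(1+s)$. The case $\theta=0$ is trivial.

(b) Let $B=L+\eta K$, a $C^{1,1}$ body containing $G$ in its interior. Let $u(x)=\min_{q\in G}\|x-q\|_{B-q}$. For $t<1$ we have $U_t=(1-t)G+tL+t\eta K$, which lies in $\mathcal C$ by Lemma 5. Lemma 6 gives
$$P(U_t)-(n-1)|U_t|\le P(G)-(n-1)|G|\le|G|.$$
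Let $t\uparrow1$, and then $\eta\downarrow0$. $\square$

## 4. The geometry of the convex hull

In this section $G$ is admissible, and $L=\operatorname{conv}G$ is of class $C^{1,1}$ with centroid $0$.

Let $\nu$ be the Gauss map of $L$. On $\partial L$ put $y(z)=\nabla h(\nu(z))\in\partial K$ and $d\sigma=h(\nu)\,d\mathcal H^{n-1}$. The eigenvalues $\kappa_1,\dots,\kappa_{n-1}\ge0$ of $dy$ exist a.e. Since $L\in\mathcal C$, they satisfy $\sum\kappa_i\le n-1$. Therefore
$$j_\tau:=\prod_i\big(\tau+(1-\tau)\kappa_i\big)\le1\qquad(0\le\tau\le1).$$

For $a>0$ and $s\ge0$ let $X_a(z,s)=az+sy(z)$. The map $X_a(\cdot,s)$ is a Lipschitz bijection from $\partial L$ onto $\partial(aL+sK)$. It preserves normals and has Jacobian $(a+s)^{n-1}j_{a/(a+s)}$. Thus $X_a$ parametrizes $\mathbb R^n\setminus aL$, with volume element
$$(a+s)^{n-1}\,j_{a/(a+s)}\;d\sigma\,ds.\tag{3}$$
Using also $P(L)\le n|L|$ and the Brunn–Minkowski inequality, we get
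$$S_{aL+sK}\le(a+s)^{n-1}S_L,\qquad (a+s)^n\le|aL+sK|\le(a+s)^n|L|.\tag{4}$$
Letting $a\to0$ shows that (4) holds for $a=0$ as well, and that $\int j_0\,d\sigma=P(K)=n$.

Let $B=aL+sK$ and let $A$ be any convex body. The body $B'=\operatorname{conv}(A\cup B)$ has support function $h_B+(h_A-h_B)_+$. The inequality $\int h_{B'}\,dS_B\ge n|B|^{1-1/n}|B'|^{1/n}$ and (4) give
$$|A\setminus B|\le|B|\Big[\exp\Big(\frac1{a+s}\int(h_A-h_B)_+\,dS_L\Big)-1\Big].\tag{5}$$

By Theorem A, $\int\sqrt{hh_L}\,dS_L\ge\int h_Q\,dS_L\ge n|L|^{1-1/(2n)}$. With Lemma 7(b) this yields
$$I:=\int\big(\sqrt{h_L}-\sqrt h\big)^2dS_L\le P(L)-n|L|+|L|\log|L|\le|G|-1+(|L|-1)^2.\tag{6}$$

Write $j_0'=\partial_\tau j_\tau|_{\tau=0}$.

**Lemma 8.** *(a) Almost everywhere, $0\le j_0'\le4$ and $|j_\tau-j_0-\tau j_0'|\le32\tau^2$ for $0\le\tau\le1/8$.*

*(b) Let $\theta>0$ and $\omega=j_0+\theta j_0'$. There is a map $z\mapsto z'$ of $\partial L$ that preserves the measure $\omega\,d\sigma$ and satisfies, almost everywhere for that measure,*
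$$y(z')=y(z),\qquad 2z-z'\in G .$$

*Proof.* (a) If all $\kappa_i>0$, then $j_0'=j_0\big(\sum\kappa_i^{-1}-(n-1)\big)\ge0$. By continuity, $j_0'\geq0$ in general.

Now let $\tau\in\mathbb C$ with $|\tau|\le1/4$, and put $b=1-\operatorname{Re}\tau$. For $v\ge-1$,
$$|1+(1-\tau)v|^2=1+2bv+|1-\tau|^2v^2\le e^{2bv}.$$
Indeed, $(e^{2bv}-1-2bv)/v^2$ increases with $v$, so it suffices to check $v=-1$. There the claim is $|\tau|\le e^{-b}$, which holds because $1/4<e^{-5/4}$. Taking $v=\kappa_i-1$ and multiplying gives $|j_\tau|\le1$. By Cauchy's estimates, the coefficient of $\tau^k$ in $j_\tau$ has modulus at most $4^k$. This proves (a).

(b) Each $z\in\partial L$ lies in exactly one exposed face of $L$, and $y$ is constant on that face. Every extreme point of $L$ belongs to $G$. There are three cases.

If the face is $\{z\}$, then $z\in G$, and we put $z'=z$.

If the face has dimension at least $2$, then two of the $\kappa_i$ vanish wherever they exist. So $\omega=0$ a.e. on the union of these faces, and we again put $z'=z$.

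If the face is a segment, let $p\in G$ be an endpoint nearest to $z$, and put $z'=2z-p$. On each segment this is the map $u\mapsto2u \bmod 1$, which preserves length measure. It remains to check that $\omega\,d\sigma$ is uniform along the segments.

Let $V$ be the set of unit normals of these segments. It is countably $(n-2)$-rectifiable, since $h_L$ is not differentiable there [Alb]. Let $e$ be the direction of the segment with normal $v\in V$, and let $\Pi=\{v,e\}^\perp$. Almost everywhere on $\nu^{-1}(V)$ we have $d\nu(e)=0$. Hence $j_0=0$ and
$$j_0'=\det\big(D^2h(v)|_\Pi\big)\,\det\big(d\nu|_\Pi\big),$$
where the restrictions are those of quadratic forms. The last factor is the $(n-2)$-dimensional Jacobian of $\nu$. By the coarea formula [Fe, 3.2.22], for Borel $f\geq0$,
$$\int_{\nu^{-1}(V)}f\,\omega\,d\sigma=\theta\int_Vh(v)\det\big(D^2h(v)|_\Pi\big)\int_{\nu^{-1}(v)}f\,d\mathcal H^1\,d\mathcal H^{n-2}(v).\qquad\square$$

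## 5. The convex hull adds little volume

**Proposition 9.** *There are absolute constants $\gamma\in(0,1/10)$ and $n_0$ with the following property. Let $n\ge n_0$ and $\varepsilon=\gamma^2/\sqrt n$. If $F$ is admissible and $|F|\le1+\varepsilon^2$, then $|\operatorname{conv}F|\le1+\varepsilon$.*

*Proof.* Here $C$ denotes absolute constants independent of $\gamma$, and $n$ is large. Put
$$\theta=n^{-1/2},\qquad t=\gamma/n,\qquad\text{so that}\quad\varepsilon=\gamma^2\theta .$$

Suppose $|\operatorname{conv}F|>1+\varepsilon$. By continuity there is $\lambda\in(0,1)$ such that the hull $L$ of $G=\lambda F+(1-\lambda)K$ has $|L|=1+\varepsilon$. By Lemma 7, $G$ is admissible and $|G|\le1+\varepsilon^2$. The body $L$ is $C^{1,1}$, since $(1-\lambda)K$ is a summand of it. Translate $G$ so that $L$ has centroid $0$. Then §4 applies, and $I\le2\varepsilon^2$ by (6).

Let
$$M=\theta G+(1-\theta)K,\qquad N=\theta L+(1-\theta)K.$$
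Lemma 7 gives $|M|\le1+\varepsilon^2$, while $|N|\ge|L|^\theta\ge1+\theta\varepsilon/2$. Therefore
$$|N\setminus M|\ge\theta\varepsilon/4.\tag{7}$$
We will contradict this by showing that $M$ covers more of $N$.

**Step 1: Jacobians.** Let $Y=\{j_0<1/2\}$ and $\omega=j_0+\theta j_0'$. Since $\int(1-j_0)\,d\sigma=P(L)-n\le n\varepsilon$, we have $\sigma(Y)\le2n\varepsilon$. By Lemma 8(a), for $\theta\le\tau\le3\theta$,
$$j_\tau\le C(\omega+\theta^21_Y),\qquad\omega\le C(j_\tau+\theta^21_Y).\tag{8}$$
Outside $Y$ no error term is needed, because there both $j_\tau$ and $\omega$ lie in $[1/4,2]$. In every use of (3) below, $a/(a+s)$ lies in $[\theta,3\theta]$.

**Step 2: two approximate inclusions.** Put $\xi=|\sqrt{h_L}-\sqrt h|$. Then
$$\theta|h_L-h|\le\theta\xi^2+2\theta\xi\sqrt h\le th+(\theta+\theta^2/t)\xi^2.$$
Since $\theta^2/t=1/\gamma$, it follows that
$$\int\big(\theta|h_L-h|-th\big)_+dS_L\le\frac2\gamma I\le4\gamma\theta\varepsilon.$$
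Define
$$\begin{aligned}A_1&=\theta L+(1-\theta-2t)K,& B_1&=2\theta L+(1-2\theta-t)K,\\ A_2&=\theta L+(1-2\theta-t)K,& B_2&=(1-\theta)K.\end{aligned}$$
Then $h_{A_1}-h_{B_1}=\theta(h-h_L)-th$ and $h_{A_2}-h_{B_2}=\theta(h_L-h)-th$. By (4) and (5),
$$|A_1\setminus B_1|\le C\gamma\theta\varepsilon,\qquad|A_2\setminus B_2|\le C(1-\theta)^n\gamma\theta\varepsilon.\tag{9}$$

**Step 3: the outer layer of $N$.** A point of $N\setminus A_1$ has the form $X_\theta(z,s)$ with $1-\theta-2t<s\le1-\theta$. If $z\in G$, this point lies in $M$. If $z\notin G$, then $z$ is not an extreme point of $L$. For almost all such $z$ we thus have $j_0=0$, so $z\in Y$ and $j_{\theta/(\theta+s)}\le C\theta$. By (3),
$$|(N\setminus A_1)\setminus M|\le2t\cdot C\theta\cdot\sigma(Y)\le C\gamma\theta\varepsilon.\tag{10}$$

**Step 4: $M$ covers almost all of $B_1$.** By (4), the core $2\theta L+(1-3\theta)K$ has volume at most $2(1-\theta)^n\le2e^{-\sqrt n}$. The other points of $B_1$ are $X_{2\theta}(z,s)$ with $s\in J=(1-3\theta,\,1-2\theta-t]$. With $z'$ from Lemma 8(b),
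$$X_{2\theta}(z,s)=\theta(2z-z')+X_\theta(z',s).$$
Here $X_\theta(z',s)\in A_2$, and $2z-z'\in G$ for $\omega\,d\sigma$-a.e. $z$. Since $M=\theta G+B_2$, the point $X_{2\theta}(z,s)$ then lies in $M$ unless $X_\theta(z',s)\in A_2\setminus B_2$.

Apply the first inequality of (8), then the invariance of $\omega\,d\sigma$, then the second inequality of (8). For $s\in J$ this gives
$$\int1_{M^c}\big(X_{2\theta}(z,s)\big)\,j_{\frac{2\theta}{2\theta+s}}\,d\sigma\le C\int1_{A_2\setminus B_2}\big(X_\theta(z,s)\big)\,j_{\frac{\theta}{\theta+s}}\,d\sigma+C\theta^2n\varepsilon.$$
Multiply by $(2\theta+s)^{n-1}$ and integrate over $J$. We have $\int_J(2\theta+s)^{n-1}ds\le1/n$. Since $n\theta^2=1$, we also have, for $s\in J$,
$$\Big(\frac{2\theta+s}{\theta+s}\Big)^{n-1}\le\Big(\frac{1-\theta}{1-2\theta}\Big)^n=(1-\theta)^{-n}\Big(1+\frac{\theta^2}{1-2\theta}\Big)^n\le e^2(1-\theta)^{-n}.$$
Thus (3) and (9) give
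$$|B_1\setminus M|\le2e^{-\sqrt n}+C\gamma\theta\varepsilon+C\theta^2\varepsilon.\tag{11}$$

**Conclusion.** The set $N\setminus M$ is covered by $(N\setminus A_1)\setminus M$, $A_1\setminus B_1$ and $B_1\setminus M$. By (9)–(11),
$$|N\setminus M|\le C(\gamma+\theta)\,\theta\varepsilon+2e^{-\sqrt n}.$$
Recall that $\theta\varepsilon=\gamma^2/n$. Choosing first $\gamma$ small and then $n_0$ large contradicts (7). $\square$

## 6. Proof of Theorem 2

Let $c_0=\gamma^4/60$. We first prove the following statement for $n\ge n_0$, any convex body $K$, and $|E|=|K|=1$:
$$P_K(E)<n+\frac{c_0}n\quad\Longrightarrow\quad\max_a|E\cap(K+a)|\ge\frac45.\tag{12}$$
By approximation we may assume that $E$ is bounded and that $K$ satisfies the convention of §2.

Apply Lemma 4 with $\Lambda=\varepsilon^2/6$. It gives an admissible set $F=rF_0$ with $|F|\le1+\varepsilon^2$. For $\lambda<1$ let $G=\lambda F+(1-\lambda)K$ and $L=\operatorname{conv}G$, translated so that $L$ has centroid $0$. Lemma 7 and Proposition 9 give $|G|\le1+\varepsilon^2$ and $1\le|L|\le1+\varepsilon$. By (6) and the Cauchy–Schwarz inequality,
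$$\int|h_L-h|\,dS_L\le\sqrt{2I\,\big(P(L)+n|L|\big)}\le4\varepsilon\sqrt n=4\gamma^2 .$$
By (5), $|L\setminus K|\le e^{4\gamma^2}-1\le1/10$. Letting $\lambda\uparrow1$, we find $a$ with $|F\setminus(K+a)|\le1/10$. Since $r\ge1$ and $0\in K$, also $|F_0\setminus(K+a/r)|\le1/10$. As $F_0\subset E$ and $|F_0|\ge9/10$, this proves (12).

Now let $n$ be arbitrary, and suppose $A=\min_a|E\triangle(K+a)|>0$. Since $A\le2$, there is an integer $k$ with $\max(n_0,1/A)\le k\le C/A$, where $C$ is absolute. Consider the Cartesian powers $E^k,K^k\subset\mathbb R^{kn}$. They satisfy
$$\max_a|E^k\cap(K^k+a)|=(1-A/2)^k\le e^{-1/2}<\frac45 .$$
Fubini's theorem, in the definition of perimeter by vector fields, gives $P_{K^k}(E^k)\le kP_K(E)$. So (12), in dimension $kn$, forces $kP_K(E)\ge kn+c_0/(kn)$. Hence
$$P_K(E)\ge n+\frac{c_0}{k^2n}\ge n+\frac{c_0}{C^2}\,\frac{A^2}n.\qquad\square$$

## 7. Cones and weights

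We return to the setting of §1, with $K=W\cap\Sigma$ and $\delta=\delta(E)<\infty$. If $\alpha=0$, then $w$ is constant, by continuity at $0$. Put
$$k=\lfloor\alpha\rfloor+1,\qquad\beta=k-\alpha\in(0,1],\qquad m=n+1+k=D+\beta+1\le3D .$$
Multiply $w$ by a constant so that $w(K)=\beta+1$.

The function $\rho(x,s)=(w(x)s^\beta)^{1/k}$ is 1-homogeneous on $\Sigma\times(0,\infty)$. It is concave, being a weighted geometric mean of concave functions. Hence
$$\widetilde\Sigma=\{(x,s,t):\ x\in\Sigma,\ s>0,\ t\in(0,\rho(x,s))^k\}$$
is an open convex cone in $\mathbb R^m$. For $E\subset\Sigma$ let $\widetilde E=\{(x,s,t)\in\widetilde\Sigma: x\in E,\ s<1\}$. Its fibre over $x\in E$ has volume $w(x)/(\beta+1)$, so $|\widetilde E|=|\widetilde K|=1$.

The set $\widetilde K$ is bounded and convex. Indeed $\widetilde K=W^*\cap\widetilde\Sigma$, where $W^*=W\times(-1,1)\times(-R,R)^k$ and $R$ is large.

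**Lemma 10.** *Let $Z:\mathbb R^m\to\overline{W^*}$ be Lipschitz. Suppose that, outside a compact subset of $\widetilde\Sigma$, it takes values in the closure of $\widetilde\Sigma$. Then $\int_{\widetilde E}\operatorname{div}Z\le m+D\delta$.*

*Proof.* Suppose first that $Z=(Z_x,Z_s,Z_t)$ has compact support in $\widetilde\Sigma$. We may then integrate over $E\times(0,1)\times\mathbb R^k$. The component $Z_t$ contributes $0$. The component $Z_s$ contributes
$$\int_E\int Z_s(x,1,t)\,dt\,dx\le w(E)=\beta+1.$$
The fibre average $\bar Z(x)=\frac{\beta+1}{w(x)}\int_0^1\!\int Z_x\,dt\,ds$ is in $\mathrm{Lip}_c(\Sigma;\mathbb R^n)$ and has values in $\overline W$. So $Z_x$ contributes
$$\frac1{\beta+1}\int_E\operatorname{div}(w\bar Z)\le D(1+\delta).$$
The total is at most $m+D\delta$.

In general, let $d$ be the distance to the complement of $\widetilde\Sigma$, and let $\chi=\min(1,(d/\eta-1)_+)$. The function $d$ is nondecreasing along directions in the closure of $\widetilde\Sigma$. So $Z\cdot\nabla\chi\ge0$ a.e. for small $\eta$. Let $\zeta$ be a compactly supported cutoff equal to $1$ on $B_r$, with $|\nabla\zeta|\le1/r$. The first case, applied to $\chi\zeta Z$, gives
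$$\int_{\widetilde E}\chi\zeta\operatorname{div}Z\le m+D\delta+\|Z\|_\infty/r.$$
Let $\eta\to0$ and $r\to\infty$. $\square$

**Proof of Theorem 1.** Fix $z_0\in\widetilde K$. Apply Lemma 10 to $z_0+Y$, where $Y\in C_c^1$ takes values in $\widetilde K-z_0$. This shows that $\widetilde E$ has finite perimeter and that $P_{\widetilde K}(\widetilde E)\le m+D\delta$. By Theorem 2 there is $b\in\mathbb R^m$ with
$$|\widetilde E\triangle(\widetilde K+b)|^2\le mD\delta/c\le3D^2\delta/c.\tag{13}$$
Let $a$ be the $x$-component of $b$. In each fibre, the volume of the symmetric difference is at least the difference of the volumes. Hence
$$|\widetilde E\triangle(\widetilde K+b)|\ge\frac1{\beta+1}\int\big|(w1_E)(x+a)-(w1_K)(x)\big|\,dx\ge A_w(E).\qquad\square$$

**Proof of Theorem 3.** Constants may now depend on $\Sigma,H,w$, and we may assume that $\delta$ is small. A nonnegative concave function is constant on any line in its domain, so $w$ is invariant under $\Sigma_0$. The translations preserving $\widetilde\Sigma$ therefore form the space $\Sigma_0\times\{0\}$. After translating $E$ by an element of $\Sigma_0$, we may take $b$ in (13) orthogonal to this space. It suffices to show that $|b|\le C\sqrt\delta$, because then
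$$w(E\triangle K)=(\beta+1)|\widetilde E\triangle\widetilde K|\le C\sqrt\delta.$$

Since $H>0$, we have $B_{2r}\subset W^*$ for some $r>0$. Let $\pi$ be the nearest point projection onto the closure of $\widetilde K$. Then $|\pi(\xi)|\le|\xi|$, $\operatorname{div}\pi\ge0$ a.e., and $\operatorname{div}\pi=m$ in $\widetilde K$.

Let $\Omega=\widetilde\Sigma\cap B_r(b)$. Apply Lemma 10 to $\pi(\cdot-b)+Y$, where $Y\in C_c^1(\Omega;\mathbb R^m)$ and $|Y|\le r$. For the Euclidean relative perimeter this gives
$$r\operatorname{Per}(\widetilde E;\Omega)\le D\delta+m|\widetilde E\setminus(\widetilde K+b)|\le C\sqrt\delta.$$
Since $\Omega$ is convex, the Poincaré inequality of [AD] gives
$$|\Omega\cap\widetilde E|\,|\Omega\setminus\widetilde E|\le\operatorname{diam}(\Omega)\,|\Omega|\operatorname{Per}(\widetilde E;\Omega).$$
By (13), $|\Omega\cap\widetilde E|\ge|\widetilde\Sigma\cap B_r|/2$. So $|\Omega\setminus\widetilde E|\le C\sqrt\delta$. Inside $B_r(b)$, the set $\widetilde E$ is thus close to both $\widetilde\Sigma$ and $\widetilde\Sigma+b$. Hence
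$$\big|(\widetilde\Sigma\triangle(\widetilde\Sigma-b))\cap B_r\big|\le C\sqrt\delta .$$

Let $\phi\in C_c^\infty(B_r)$. As $\widetilde\Sigma$ is a cone, $\int_{\widetilde\Sigma}\operatorname{div}(\xi\phi)=0=\int_{\widetilde\Sigma-b}\operatorname{div}((\xi+b)\phi)$. It follows that
$$\Big|b\cdot\int_{\widetilde\Sigma}\nabla\phi\Big|\le C_\phi(1+|b|)\sqrt\delta .$$
If $v$ is orthogonal to all the vectors $\int_{\widetilde\Sigma}\nabla\phi$, then $\partial_v1_{\widetilde\Sigma}=0$ in $B_r$, and by homogeneity everywhere. So finitely many of these vectors span $(\Sigma_0\times\{0\})^\perp$. Thus $|b|\le C(1+|b|)\sqrt\delta$, which proves the claim for small $\delta$. $\square$

## Appendix. Proof of Theorem A

We claim no novelty here. This is the moment map method of [OAI], with centering in place of symmetry; the centered inequality is due to [LSX].

**Step 1: the moment map.** Let $\mu=e^{-\Phi}dx$ be a centered probability measure, with $\Phi$ smooth and $D^2\Phi\ge c\,\mathrm{Id}$ for some $c>0$. We construct a smooth $\psi$ such that $\nabla\psi$ is a diffeomorphism of $\mathbb R^n$ and
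$$\log\det D^2\psi=\Phi(\nabla\psi)-\psi,\qquad0<D^2\psi\le(4/c)\,\mathrm{Id}.\tag{14}$$

Choose centered probability measures $\mu_R=e^{-\Phi_R}1_{B_R}dx$, with $\Phi_R-\Phi$ affine and tending to $0$. By [BB, Theorem 1.1], the equation in (14) with $\Phi_R$ has a smooth convex solution $\psi_R$ whose gradient is a diffeomorphism onto $B_R$. Translate so that $\nabla\psi_R(0)=0$.

The Hessian bound is proved as in [Kl]. By monotonicity, $\nabla\psi_R(y)-Ry/|y|\to0$ at infinity. So $d(y)=\psi_R(y+e)+\psi_R(y-e)-2\psi_R(y)$ tends to $0$ there and attains its maximum. At a maximum point, $\nabla\psi_R(y\pm e)=\nabla\psi_R(y)\pm v$ for some $v$. There the equation, with the concavity and monotonicity of $\log\det$, gives $c|v|^2\le d$. Convexity gives $d\le2v\cdot e$. Hence $d\le4|e|^2/c$.

Let $g_R\ge0$ be the Legendre transform of $\psi_R-\psi_R(0)$. Then $\int g_R\,d\mu_R\le\int y\cdot\nabla\psi_R\,e^{-\psi_R}=n$. By convexity the $g_R$ are locally uniformly bounded. Thus $\psi_R(y)-\psi_R(0)\ge r|y|-C_r$ for each $r$ and all large $R$. With the Hessian bound and $\int e^{-\psi_R}=1$, this bounds $\psi_R(0)$. The equations are then locally uniformly elliptic. The Evans–Krylov and Schauder estimates give a smooth subsequential limit $\psi$. It is superlinear and satisfies (14), so its gradient is a diffeomorphism of $\mathbb R^n$.

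**Step 2: a tensor estimate.** Write $x=\nabla\psi(y)$ and $\tau(x)=D^2\psi(y)$. Let $\mathbb E$ denote integration against $\mu$. Put $\operatorname{div}_\mu X=\operatorname{div}X-\nabla\Phi\cdot X$, acting on matrices row by row. Repeated indices are summed. The tensor $\psi_{ijk}=\tau_{il}\partial_l\tau_{jk}$ is symmetric, and differentiating (14) gives $\operatorname{div}_\mu\tau=-x$.

Let $\mathcal Lu=\operatorname{div}_\mu(\tau\nabla u)$. For $u\in C_c^\infty$ put
$$U=D^2u,\qquad T=\tau U\tau,\qquad V=\operatorname{div}_\mu T,\qquad f=\operatorname{div}_\mu V.$$
Expanding gives $V_a=\tau_{ab}\mathcal Lu_b+\psi_{aij}u_{ij}$. Hence $V=\tau\nabla(\mathcal Lu+u)$ and $f=\mathcal L(\mathcal L+1)u$. Let $\mathcal R=\mathbb E\operatorname{tr}(D^2\Phi\,T\tau^{-1}T)$. We claim that
$$\mathbb Ef^2\ge\mathbb E\,D^2\Phi(V,V)+\mathcal R.\tag{15}$$

For matrix fields $X,Y$, one of them compactly supported, integration by parts gives
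$$\mathbb E\,[\operatorname{div}_\mu X\cdot\operatorname{div}_\mu Y]=\mathbb E\operatorname{tr}(X\,D^2\Phi\,Y^{\mathsf T})+\mathbb E\,q(X,Y),\qquad q(X,Y)=\partial_iX_{aj}\,\partial_jY_{ai}.$$
For the single row $V$ this reads $\mathbb Ef^2=\mathbb E\,D^2\Phi(V,V)+\mathbb E\operatorname{tr}((DV)^2)$. With $q_1=q(T,U\tau)$ and $q_2=q(\tau,U\tau U\tau)$, it also gives
$$-\mathbb E\operatorname{tr}(DV\,\tau U)=\mathcal R+\mathbb Eq_1,\qquad\mathbb E\operatorname{tr}((\tau U)^2)=\mathcal R+\mathbb Eq_2 .$$
Since $V$ is a gradient in $y$, the matrix $(DV+\tau U)\tau$ is symmetric. So $\operatorname{tr}((DV+\tau U)^2)\ge0$, and therefore
$$\mathbb E\operatorname{tr}((DV)^2)\ge\mathcal R+\mathbb E(2q_1-q_2).$$
The quantities $q_1,q_2$ are invariant under linear changes of $x$ with the dual change of $y$. At a given point we may thus take $\tau=\mathrm{Id}$ and $U=\operatorname{diag}(\lambda_i)$. Then
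$$q_1=\sum\big(u_{aij}+(\lambda_a+\lambda_j)\psi_{aij}\big)\big(u_{aij}+\lambda_a\psi_{aij}\big),\qquad q_2=\sum(\lambda_a+\lambda_i)\psi_{aij}\big(u_{aij}+\lambda_a\psi_{aij}\big).$$
Symmetrizing in $a,i,j$ gives
$$2q_1-q_2=2\sum\Big(u_{aij}+\frac{\lambda_a+\lambda_i+\lambda_j}3\psi_{aij}\Big)^2+\frac16\sum(\lambda_a-\lambda_i)^2\psi_{aij}^2\ge0.$$
This proves (15).

**Step 3: a variance bound.** Let $p>1$. Let $\Phi_j>0$ be finitely many smooth functions of polynomial growth, with $\Phi_j^{1/p}$ convex, $x\cdot\nabla\Phi_j\le p\Phi_j$ and $\sum D^2\Phi_j\le D^2\Phi$. We have
$$c_j:=\mathbb Ef\Phi_j=-\mathbb E\,\nabla\Phi_j\cdot V=\mathbb E\operatorname{tr}(D^2\Phi_j\,T).$$
Moreover $\Phi_jD^2\Phi_j\ge\frac{p-1}p\nabla\Phi_j\otimes\nabla\Phi_j$, and $\mathbb E\operatorname{tr}(\tau D^2\Phi_j)=\mathbb E\,x\cdot\nabla\Phi_j\le p\,\mathbb E\Phi_j$. For each $j$, the Cauchy–Schwarz inequality gives
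$$\frac{p-1}p\,\frac{c_j^2}{\mathbb E\Phi_j}\le\mathbb E\,D^2\Phi_j(V,V),\qquad\frac1p\,\frac{c_j^2}{\mathbb E\Phi_j}\le\mathbb E\operatorname{tr}(D^2\Phi_j\,T\tau^{-1}T).$$
Adding and using (15),
$$\sum_j\frac{(\mathbb Ef\Phi_j)^2}{\mathbb E\Phi_j}\le\mathbb Ef^2.\tag{16}$$

Since $\tau$ is bounded, $\mathcal L$ is a weighted Laplacian for the complete metric $\tau^{-1}$. So its powers are essentially self-adjoint on $C_c^\infty$ [Ch]. If $g\in L^2(\mu)$ is orthogonal to all the functions $f$ above, there are therefore $u_k\in C_c^\infty$ with $u_k\to g$ and $\mathcal L(\mathcal L+1)u_k\to0$ in $L^2(\mu)$. Then
$$\mathbb E\operatorname{tr}((\tau D^2u_k)^2)=\mathbb E\,u_k\mathcal L(\mathcal L+1)u_k\to0,$$
so $g$ is affine. Thus (16) extends to every $f\in L^2(\mu)$ orthogonal to the affine functions. Let $\perp$ denote the projection onto that subspace. Taking $f=(\sum a_j\Phi_j)^\perp$ and using Cauchy–Schwarz gives
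$$\mathbb E\Big[\Big(\sum a_j\Phi_j\Big)^\perp\Big]^2\le\sum a_j^2\,\mathbb E\Phi_j.\tag{17}$$

**Step 4: conclusion.** Take finitely many unit vectors $v_j$, including $\pm e_1,\dots,\pm e_n$. For $\eta>0$ let $\ell(s)=(s+\sqrt{s^2+\eta^2})/2$. This function is convex and satisfies $s\ell'\le\ell$. Put
$$\Phi_{j,t}(x)=\Big(\frac{\ell(v_j\cdot x)}{h_K(v_j)^{1-t}h_L(v_j)^t}\Big)^p,\qquad\Psi_t=\eta|x|^2+\sum_j\Phi_{j,t},\qquad S(t)=\min_{b\in\mathbb R^n}\log\int e^{b\cdot x-\Psi_t}.$$
The minimizer $b$ is unique and smooth in $t$, and it makes the normalized measure centered. We have $\partial_t\Phi_{j,t}=a_j\Phi_{j,t}$ for constants $a_j$. Differentiating twice shows that $S''$ is the left side of (17) minus the right side. So $S$ is concave.

Since $K$ is centered, Jensen's inequality gives $S(0)\ge\log|K|-\frac1{|K|}\int_K\Psi_0$. Likewise $S(1)\ge\log|L|-\frac1{|L|}\int_L\Psi_1$. Taking $b=0$ gives $S(1/2)\le\log\int e^{-\Psi_{1/2}}$. Let $\eta\to0$ and then $p\to\infty$ in $2S(1/2)\ge S(0)+S(1)$. This yields
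$$\big|\{x:\ v_j\cdot x\le\sqrt{h_K(v_j)h_L(v_j)}\ \ \forall j\}\big|^2\ge|K||L|.$$
Finally, let the $v_j$ exhaust a countable dense subset of the sphere. $\square$

## References

- [AD] G. Acosta, R. Durán, *An optimal Poincaré inequality in $L^1$ for convex domains*, Proc. Amer. Math. Soc. 132 (2004).
- [Alb] G. Alberti, *On the structure of singular sets of convex functions*, Calc. Var. PDE 2 (1994).
- [ALL] O. Alvarez, J.-M. Lasry, P.-L. Lions, *Convex viscosity solutions and state constraints*, J. Math. Pures Appl. 76 (1997).
- [Alm] F. Almgren, *Optimal isoperimetric inequalities*, Indiana Univ. Math. J. 35 (1986).
- [BB] R. Berman, B. Berndtsson, *Real Monge–Ampère equations and Kähler–Ricci solitons on toric log Fano varieties*, Ann. Fac. Sci. Toulouse 22 (2013).
- [BKL] P. Bizeul, B. Klartag, J. Lehec, *Presenting a proof of the Kannan–Lovász–Simonovits conjecture*, arXiv:2610.05474.
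- [Bö] K. J. Böröczky, *The logarithmic Minkowski conjecture and the $L_p$-Minkowski problem*, arXiv:2210.00194.
- [CGPRS] E. Cinti, F. Glaudo, A. Pratelli, X. Ros-Oton, J. Serra, *Sharp quantitative stability for isoperimetric inequalities with homogeneous weights*, Trans. Amer. Math. Soc. 375 (2022).
- [Ch] P. Chernoff, *Essential self-adjointness of powers of generators of hyperbolic equations*, J. Funct. Anal. 12 (1973).
- [CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).
- [CL] M. Cicalese, G. P. Leonardi, *A selection principle for the sharp quantitative isoperimetric inequality*, Arch. Ration. Mech. Anal. 206 (2012).
- [CRS] X. Cabré, X. Ros-Oton, J. Serra, *Sharp isoperimetric inequalities via the ABP method*, J. Eur. Math. Soc. 18 (2016); arXiv:1304.1724.
- [DPV] S. Dipierro, G. Poggesi, E. Valdinoci, *Radial symmetry of solutions to anisotropic and weighted diffusion equations with discontinuous nonlinearities*, arXiv:2105.02424.
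- [Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.
- [FI] A. Figalli, E. Indrei, *A sharp stability result for the relative isoperimetric inequality inside convex cones*, J. Geom. Anal. 23 (2013).
- [FMP] A. Figalli, F. Maggi, A. Pratelli, *A mass transportation approach to quantitative isoperimetric inequalities*, Invent. Math. 182 (2010).
- [Ha] D. Harutyunyan, *Quantitative anisotropic isoperimetric and Brunn–Minkowski inequalities for convex sets with improved defect estimates*, ESAIM Control Optim. Calc. Var. 24 (2018).
- [Kl] B. Klartag, *Logarithmically-concave moment measures I*, Lecture Notes in Math. 2116 (2014).
- [KM] A. Kolesnikov, E. Milman, *Local $L^p$-Brunn–Minkowski inequalities for $p<1$*, Mem. Amer. Math. Soc. 277 (2022).
- [LSX] Y. Liu, Q. Sun, G. Xiong, *The centered logarithmic Brunn–Minkowski inequality*, arXiv:2610.10152.
- [Ma] D. Manini, *Isoperimetric inequality for Finsler manifolds with non-negative Ricci curvature*, arXiv:2212.05130.
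- [OAI] OpenAI, *The logarithmic Brunn–Minkowski conjecture*, preprint, September 2026, github.com/openai/math.
- [Se] A. Segal, *Remark on stability of Brunn–Minkowski and isoperimetric inequalities for convex bodies*, Lecture Notes in Math. 2050 (2012).
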